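# A short proof of Sobolev bounds and nonlinear smoothing for the Benjamin–Ono equation on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isom, Mantzavinos, Oh and Stefanov proved that the $H^s$ norms, $\frac12<s\le1$, of periodic Benjamin–Ono solutions grow at most polynomially. They deduced this from a smoothing property of Tao's gauge transform. We give a short, elementary proof of both theorems in the stronger forms known today: the norms are bounded, and the gain of regularity is that of Gérard, Kappeler and Topalov. The proof uses a commutation identity, which we derive, a Neumann series, and the Cauchy–Schwarz inequality.

## 1. Introduction

Consider real solutions on $\mathbb T=\mathbb R/2\pi\mathbb Z$ of
$$u_t+\mathcal Hu_{xx}=\tfrac12(u^2)_x,\qquad u(0)=u_0,\tag{BO}$$
where $\mathcal H$ is the Fourier multiplier $-i\operatorname{sgn}n$. Fourier coefficients and the inner product $(\cdot,\cdot)$ refer to the measure $dx/2\pi$. We write
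$$\langle n\rangle=(1+n^2)^{1/2},\qquad \|f\|_s^2=\sum_n\langle n\rangle^{2s}|\hat f(n)|^2,\qquad \|f\|=\|f\|_0,\qquad D=-i\partial_x.$$
Let $\Pi$ be the projection onto the frequencies $n\ge0$, and let $L^2_+=\Pi L^2$ and $H^1_+=\Pi H^1$.

Smooth data give global smooth solutions [1]. For every $T$, the solution map extends continuously from $L^2$ to $C([-T,T];L^2)$ [10]. This defines the solution for rough data, as in [7], and it is the only result about (BO) that we quote. Integration by parts shows that the mean and the $L^2$ norm are conserved.

For $u$ of mean zero, let $\partial_x^{-1}u$ be its mean-zero primitive. Define Tao's gauge transform [15] and a constant $K$ by
$$w=\partial_x\Pi\, e^{-\frac i2\partial_x^{-1}u},\qquad K=\tfrac14\|u_0\|^2=\frac1{8\pi}\int_0^{2\pi}u_0^2\,dx.$$
Throughout, $M\ge1$ is an upper bound for $\|u_0\|$.

**Theorem A.** *Let $0\le s\le1$ and $u_0\in H^s$. Then*
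$$\sup_{t\in\mathbb R}\|u(t)\|_s\le C(s,M)\,\|u_0\|_s.$$
*Moreover, for all $t\in\mathbb R$ and $n\in\mathbb Z$,*
$$|\hat u(t,n)|^2\le C(M)\sum_{k\in\mathbb Z}\frac{|\hat u_0(k)|^2}{\langle n-k\rangle^2}.\tag{1}$$

**Theorem B.** *Let $0\le\sigma\le s\le1$ and $0\le a\le\min(2\sigma,1)$, with $(\sigma,a)\ne(\frac12,1)$. Let $u_0\in H^s$ have mean zero. Then for all $t\in\mathbb R$,*
$$\big\|e^{-iKt}w(t)-e^{it\partial_x^2}w(0)\big\|_{s+a}\le C(s,\sigma,a,M)\,\big(\|u_0\|_\sigma+|t|\,\|u_0\|_\sigma^2\big)\,\|u_0\|_s.$$
*If $a<\min(2\sigma,1)$, the difference on the left belongs to $C(\mathbb R;H^{s+a})$.*

The main theorem of Isom, Mantzavinos, Oh and Stefanov [7, Theorem 1.3] states that
$$\|u(t)\|_s\le C(\epsilon,s,\|u_0\|_s)\,\langle t\rangle^{3(s-\frac12)+\epsilon},\qquad \tfrac12<s\le1.$$
It is contained in Theorem A. Their smoothing theorem [7, Theorem 1.2] is local in time and gives a gain $a<\min(s-\frac16,\frac13)$ for $\frac16<s\le1$, with the bound $C(\|u_0\|_{\min(s,1/2)})\|u_0\|_s$. It is contained in the case $\sigma=\min(s,\frac12)$ of Theorem B.

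### Best previous results

The proofs in [7] use Bourgain spaces, Strichartz estimates, a bilinear estimate and an iteration in time. Gérard, Kappeler and Topalov proved uniform $H^s$ bounds for all $s>-\frac12$ [5]. They also proved smoothing for all $s\ge0$, with linear growth in time [6]. Their gain is $\min(2s,1)$, with an arbitrarily small loss at $s=\frac12$, and they showed that it is sharp for $s<\frac12$. Both papers rest on the Birkhoff coordinates of Gérard and Kappeler [4].

The shortest earlier route to the uniform bound that I know uses the Lax operator $L$ directly. Starting from the Lax equation, it has three steps:

1. Realize $L$ as a self-adjoint operator and define $(L+\kappa)^s$ by the spectral theorem.
2. Show that $\|(L+\kappa)^s\Pi u\|$ is conserved, usually by constructing the unitary propagator of the Lax pair.
3. Compare $(L+\kappa)^s$ with $(D+\kappa)^s$ by operator interpolation.

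See Killip, Laurens and Vişan [8] for such conserved quantities, [2] for the norm equivalence on the circle, and [13, §10] for a recent version on the line.

### What is new

The contribution is the proofs. Uniform boundedness and the exponents in Theorem B are due to [5, 6]. I have not seen the frequency-by-frequency bound (1) stated before.

For Theorem A we keep the Lax equation and dispense with the three steps above. We invert $L-n-i\kappa$ by a Neumann series, for one fixed $\kappa$ and every integer $n$. The resulting conserved quantity measures the part of the solution near frequency $n$. Fractional exponents enter only as numerical weights in a sum over $n$.

Applying the same resolvent twice gives Theorem B in about a page. This replaces the Bourgain-space analysis of [7], as well as the Birkhoff map, infinite products and eigenfunction asymptotics of [6].

Several ideas are borrowed. The Lax pair is due to Nakamura [11] and Bock and Kruskal [3]. We use it in the form favoured in [8], where the resolvent at real spectral parameters gives bounds for $-\frac12<s<0$. Building Sobolev norms from a family of conserved quantities is an idea of Killip, Vişan and Zhang [9], applied to (BO) by Talbut [14]. Translating the spectral parameter to localize in frequency was used for NLS and mKdV by Oh and Wang [12]. The link between Tao's gauge and the Lax operator is from [6].

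### Reduction to smooth solutions

If $u_0$ has mean $c$, then $u(t,x)=c+\tilde u(t,x+ct)$, where $\tilde u$ is the solution with datum $u_0-c$. So in Theorem A we may also assume mean zero.

Approximate $u_0$ by its Fourier partial sums, which increases no norm $\|u_0\|_s$. The solutions converge in $L^2$ at each time, and the constants $K$ converge. The map
$$u\mapsto w=-\tfrac i2\Pi\big(ue^{-\frac i2\partial_x^{-1}u}\big)$$
is continuous on real mean-zero $L^2$, because $\partial_x^{-1}:L^2\to L^\infty$ is bounded. Hence all the stated inequalities pass to the limit, by Fatou's lemma on the Fourier side.

The continuity statement in Theorem B follows from the inequality. Indeed, the difference is continuous in $L^2$ and locally bounded in $H^{s+a'}$ for some $a'>a$.

From now on $u$ is smooth and has mean zero. Implicit constants depend only on $M$ and the exponents, never on $t$ or $n$.

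## 2. The Lax equation

Put
$$v=\tfrac12u,\qquad q=\Pi v,\qquad g=e^{-i\partial_x^{-1}v}.$$
Then $v=q+\bar q$, $\|v\|^2=K$, $w=\partial_x\Pi g$, and $v_t=(v^2-|D|v)_x$. Since $i|D|v=q_x-\bar q_x$, we have
$$g_x=-ivg,\qquad g_t=(q_x-\bar q_x-iv^2+iK)\,g.$$
For every smooth $f(t,x)$, the product rule gives
$$D(gf)=g\,(D-v)f,\qquad(\partial_t-i\partial_x^2-iK)(gf)=g\,(\partial_t-A)f,\tag{2}$$
where
$$Af=if_{xx}+2vf_x+2\bar q_xf=if_{xx}+2(vf)_x-2q_xf.$$
The adjoint of the first expression is minus the second, so $A$ is skew-symmetric.

Let $\mathcal E$ be the space of smooth functions $f(t,x)$ with $\Pi f=f$. For $f\in\mathcal E$ define
$$Lf=Df-\Pi(vf),\qquad Pf=\Pi Af,\qquad\Gamma f=(1-\Pi)(vf).$$
Then, using the second expression for $A$,
$$(D-v)f=Lf-\Gamma f,\qquad Af=Pf+2(\Gamma f)_x.\tag{3}$$
Call $f\in\mathcal E$ **transported** if $f_t=Pf$.

**Lemma 1.** *The operators $L$ and $\partial_t-P$ commute on $\mathcal E$. The functions $q$ and $Lq$ are transported. The inner product of two transported functions is constant in time.*

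*Proof.* The operators $D$ and $\partial_t-i\partial_x^2-iK$ commute. By (2), so do $D-v$ and $\partial_t-A$. For $f\in\mathcal E$, this says by (3) that
$$(\partial_t-A)(Lf-\Gamma f)=(D-v)\big((\partial_t-P)f-2(\Gamma f)_x\big).$$
Applying $\Pi$ gives
$$(\partial_t-P)Lf+\Pi A\Gamma f=L(\partial_t-P)f+2\Pi\big(v(\Gamma f)_x\big).$$
Both $\Gamma f$ and $\bar q_x$ have only negative frequencies. The first expression for $A$ therefore gives $\Pi A\Gamma f=2\Pi(v(\Gamma f)_x)$, which proves the commutation.

Since $P1=2\Pi\bar q_x=0$, the constant $1$ is transported. Hence so are $q=-L1$ and $Lq$. The last claim holds because $P$ is skew-symmetric. ∎

## 3. Proof of Theorem A

We need one numerical estimate:
$$\sum_{n\in\mathbb Z}\frac{\langle n\rangle^{2r}}{\langle n-k\rangle^2}\simeq\langle k\rangle^{2r}\qquad(k\in\mathbb Z,\ -1\le r<\tfrac12).\tag{4}$$
The term $n=k$ gives the lower bound. For $r\ge0$, the upper bound follows from $\langle n\rangle\le2\langle k\rangle\langle n-k\rangle$. For $r<0$, let $X$ be the larger and $Y$ the smaller of $\langle n\rangle$ and $\langle n-k\rangle$. The summand is at most $X^{2r}Y^{-2}$, while $X\ge\langle k\rangle/2$ and $\sum_nY^{-2}\lesssim1$.

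Fix $\kappa=5M^2$, and put $z_n=n+i\kappa$ for $n\in\mathbb Z$. Note that $|k-z_n|\simeq\langle n-k\rangle$.

**Lemma 2.** *At each time, $L-z_n:H^1_+\to L^2_+$ has an inverse $R_n$, and*
$$\|(D-z_n)R_nh\|\le2\|h\|,\tag{5}$$
$$\tfrac12\|R_nh\|\le\|(D-z_n)^{-1}h\|\le\tfrac32\|R_nh\|.\tag{6}$$
*If $h$ is transported, then so is $R_nh$.*

*Proof.* Let $z$ be $z_n$ or $\bar z_n$. We have $\sum_k|k-z|^{-2}\le\kappa^{-2}+\pi/\kappa\le M^{-2}$ and $\|v\|\le M/2$. By Cauchy–Schwarz,
$$\|vf\|\le\|v\|\sum_k|\hat f(k)|\le\tfrac12\|(D-z)f\|.$$
Thus the operator $B_z=\Pi v(D-z)^{-1}$ has norm at most $\frac12$ on $L^2_+$. Since $v$ is real,
$$L-z=(1-B_z)(D-z)=(D-z)(1-B_{\bar z}^*).$$
The first factorization and the Neumann series give invertibility and (5). The second gives (6).

Let $h$ be transported and $f=R_nh$. The operator $B_{z_n}$ depends smoothly on $t$ in operator norm, so $f\in C^\infty(\mathbb R;H^1_+)$. The equation $Df=h+z_nf+\Pi(vf)$ then gives $f\in\mathcal E$, by induction on the Sobolev index. By Lemma 1,
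$$(L-z_n)(\partial_t-P)f=(\partial_t-P)h=0,$$
so $f$ is transported. ∎

By (6),
$$\|R_nh\|^2\simeq\sum_k\frac{|\hat h(k)|^2}{\langle n-k\rangle^2}.$$
If $h$ is transported, the left side is constant in time. Taking $h=q$ proves (1) for $n\ge0$, and $n<0$ follows by complex conjugation.

Now multiply by $\langle n\rangle^{2r}$ and sum, using (4):
$$\sum_{n\in\mathbb Z}\langle n\rangle^{2r}\|R_nh\|^2\simeq\|h\|_r^2\qquad(-1\le r<\tfrac12).\tag{7}$$
Consequently, every transported $h$ satisfies
$$\|h(t)\|_r\lesssim\|h(0)\|_r\qquad(-1\le r<\tfrac12).\tag{8}$$

It remains to apply (8) to $q$ and $Lq$. Write $q_0=q(0)$, and note that $\|u\|_s\simeq\|q\|_s\simeq\|Dq\|_{s-1}$.

**The case $0\le s<\frac12$.** Take $h=q$ and $r=s$.

This case and the Sobolev embedding $H^{1/4}\subset L^4$ show that, at all times,
$$\|Lq-Dq\|\le\|vq\|\lesssim\|q\|_{1/4}^2\lesssim\|q_0\|_{1/4}^2\le\|q_0\|\,\|q_0\|_{1/2}\lesssim\|q_0\|_{1/2}.\tag{9}$$

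**The case $\frac12<s\le1$.** Take $h=Lq$ and $r=s-1\le0$. Using (9) at times $t$ and $0$,
$$\|q(t)\|_s\lesssim\|h(t)\|_{s-1}+\|q_0\|_{1/2}\lesssim\|h(0)\|_{s-1}+\|q_0\|_{1/2}\lesssim\|q_0\|_s.$$

**The case $s=\frac12$.** The quantity $(Lq,q)$ is constant by Lemma 1. By (9), it differs from $(Dq,q)\simeq\|q\|_{1/2}^2$ by $O(\|q_0\|_{1/2}^2)$.

This proves Theorem A, and with it the polynomial bound of [7]. ∎

## 4. Proof of Theorem B

Write $N_s=\|u_0\|_s$, $N_\sigma=\|u_0\|_\sigma$ and $r=a-\sigma$. The hypotheses give $-\sigma\le r\le\min(\sigma,1-\sigma)$ and exclude $r=\frac12$. Thus
$$-1\le r<\tfrac12,\qquad r\le\sigma.$$

By Cauchy–Schwarz and (4) with exponent $-s$,
$$\langle n\rangle^{2s}|\widehat{vg}(n)|^2\lesssim\sum_k\langle k\rangle^{2s}|\hat v(k)|^2\,\langle n-k\rangle^2|\hat g(n-k)|^2.$$
Since $w=-i\Pi(vg)$ and $\|g\|_1^2=1+K$, summing gives $\|w\|_s\lesssim\|v\|_s$. So by Theorem A, at all times,
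$$\|w\|_s\lesssim N_s,\qquad\|v\|_\sigma\lesssim N_\sigma.\tag{10}$$

### Step 1. An exact formula for $\hat w(n)$

Fix $n\ge1$. Write $[h]=\widehat{gh}(n)$ and $\omega=n^2-K$, so that $\hat w(n)=in[1]$. Take the $n$th Fourier coefficient of both identities in (2), and use (3):
$$[(L-n)h]=[\Gamma h]\qquad\text{for }h\in\mathcal E,\tag{11}$$
$$\frac d{dt}\big(e^{i\omega t}[h]\big)=-2e^{i\omega t}[(\Gamma h)_x]\qquad\text{for transported }h.\tag{12}$$

Let $f=R_nq$ and $p=R_nf$. Both are transported. Applying (11) to $1$, $f$ and $p$ gives
$$n[1]=-[q]-[\bar q],\qquad[q]=[\Gamma f]-i\kappa[f],\qquad[f]=[\Gamma p]-i\kappa[p].$$
Therefore
$$\hat w(n)=i\kappa^2[p]-i\rho_n,\qquad\text{where}\quad\rho_n=[\bar q]+[\Gamma f]-i\kappa[\Gamma p].$$
Put $\delta_n=\sup_t|[(\Gamma p)_x]|$. Integrating (12) with $h=p$, we obtain
$$\big|e^{i\omega t}\hat w(t,n)-\hat w(0,n)\big|\le|\rho_n(t)|+|\rho_n(0)|+2\kappa^2|t|\,\delta_n.\tag{13}$$
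The left side is the modulus of the $n$th Fourier coefficient of $e^{-iKt}w(t)-e^{it\partial_x^2}w(0)$. The coefficients with $n\le0$ vanish.

### Step 2. One estimate for $\Gamma$

For $k\ge0$,
$$\|\Gamma e^{ikx}\|^2=\sum_{j<-k}|\hat v(j)|^2\le\langle k\rangle^{-2\sigma}\|v\|_\sigma^2.$$
Hence for $h\in\mathcal E$, by Cauchy–Schwarz and (4) with exponent $-\sigma$,
$$\|\Gamma h\|\le\|v\|_\sigma\sum_{k\ge0}\langle k\rangle^{-\sigma}|\hat h(k)|\lesssim n^{-\sigma}\|v\|_\sigma\,\|(D-z_n)h\|.$$
Since $\Gamma h$ has only negative frequencies,
$$n\,|[\Gamma h]|+|[(\Gamma h)_x]|\le\sum_{m\ge1}(n+m)\,|\hat g(n+m)|\,|\widehat{\Gamma h}(-m)|\le n^{-s}\|w\|_s\,\|\Gamma h\|.$$
Replace $h$ by $R_nh$ in these two estimates, and use (5) and (10):
$$n\,|[\Gamma R_nh]|+|[(\Gamma R_nh)_x]|\lesssim N_sN_\sigma\,n^{-s-\sigma}\|h\|.\tag{14}$$

### Step 3. Summation

Apply (14) with $h=q$ and with $h=f$. Since $\|f\|\lesssim\|q\|\lesssim1$, and $\|f\|=\|R_nq\|$ is constant in time,
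$$n^{s+a}\big(|[\Gamma f]|+|[\Gamma p]|\big)\lesssim N_sN_\sigma\,n^{r-1},\qquad n^{s+a}\delta_n\lesssim N_sN_\sigma\,n^r\|R_nq\|.$$
The first sequence has $\ell^2$ norm $O(N_sN_\sigma)$, because $r<\frac12$. The second has $\ell^2$ norm $O(N_sN_\sigma^2)$, by (7) at time $0$ and because $r\le\sigma$.

Only the term $[\bar q]$ is left. Since $0\le a\le1$,
$$n^{s+a}|[\bar q]|\le\sum_{m\ge1}\frac{n^{s+a}}{n+m}\,|\hat w(n+m)|\,|\hat v(m)|\le\sum_{m\ge1}(n+m)^s|\hat w(n+m)|\;m^{a-1}|\hat v(m)|.$$
By Minkowski's inequality, Cauchy–Schwarz and (10), the $\ell^2$ norm in $n$ of the right side is at most
$$\|w\|_s\sum_{m\ge1}m^{r-1}\,m^\sigma|\hat v(m)|\lesssim N_sN_\sigma.$$

We have shown that
$$\sup_t\big\|n^{s+a}\rho_n(t)\big\|_{\ell^2}\lesssim N_sN_\sigma,\qquad\big\|n^{s+a}\delta_n\big\|_{\ell^2}\lesssim N_sN_\sigma^2.$$
Inserting these bounds into (13) proves Theorem B. ∎
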